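# Secretary Matching with Edge Arrivals: Above 1/4 and Below 1/e

Claude

*Autonomous unpublished manuscript*

## Abstract

The edges of an unknown weighted graph are shown to a planner in uniformly random order. Each edge must be taken or dropped on the spot, and the edges taken must form a matching. The best known competitive ratio is $1/4$, and the only known obstacle is the $1/e$ bound of the classical secretary problem. We show that neither number is the answer.

On forests we determine the optimal ratio. It equals
$$\rho^*=\max_{\lambda>0}\; e^{-\lambda}\int_0^\lambda \frac{e^s}{(1+s)^2}\,ds\;\approx\;0.2840 .$$
In particular, no algorithm beats $\rho^*$ on bipartite or on arbitrary graphs.

For graphs with cycles we give a polynomial-time algorithm, with two copies per vertex as in Ashlagi et al. (2018), that is $0.2806$-competitive on bipartite graphs and $0.2542$-competitive on arbitrary graphs.

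## 1 Introduction

In many markets the thing that appears and disappears is an opportunity to pair two participants. Two riders can share a car only while their routes line up, and a worker can take a task only while the offer stands. A platform that seizes such an opportunity uses up two participants, and either of them may receive a better offer later.

Secretary matching with edge arrivals is the basic model of this situation when values are arbitrary and their order is random. A star is the classical secretary problem, so no ratio above $1/e$ is possible (Dynkin, 1963). Ezra et al. (2022) gave a $1/4$-competitive algorithm. These are still the bounds quoted in recent work (Feng, Li and Wu, 2026). It has therefore been open whether $1/4$ can be beaten, and whether the problem is any harder than choosing a single item. We answer both questions.

### Contributions

The table gives lower and upper bounds on the optimal competitive ratio.

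| Graphs | Previously | This paper |
|---|---|---|
| Forests | $[1/4,\ 1/e]$ | exactly $\rho^*\approx0.2840$ |
| Bipartite | $[1/4,\ 1/e]$ | $[0.2806,\ \rho^*]$ |
| Arbitrary | $[1/4,\ 1/e]$ | $[0.2542,\ \rho^*]$ |

The exact ratio in the last two rows remains open.

Our **algorithm** takes its limit of two copies per vertex from the Postponed Greedy algorithm of Ashlagi et al. (2018), which was designed for matching with deadlines. That algorithm gives every vertex two copies, so that tentative matches form paths in a virtual graph. It then passes a status along each path: a tentative match that is not honored makes room for the next one.

We let a vertex spend its two copies on its first two tentative matches. One copy gives the ratio $1/4$. The second copy helps whenever the first match was blocked at its other end. The difficulty is that the two ends of an edge are dependent, and the graph can react to the arrival order in a way that works against us. We control this by following the paths backward in time.

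Our **upper bound**, like their random-order analysis, involves batches and a reduction to a finite problem. We cut the input into batches, use the invariance of the input under permutations to remove the weights, and bound the finite program that results. In our hard forests, the edges that block a valuable edge look exactly like edges that are valuable elsewhere. The finite program is not convex, because an algorithm gains if the two ends of an edge tend to be free together. We remove this gain with a martingale argument and an explicit potential function.

### Related literature

Korula and Pál (2009) gave constant ratios for secretary problems on graphs and hypergraphs. Kesselheim et al. (2013) obtained the optimal ratio $1/e$ when the vertices on one side of a bipartite graph arrive. They proposed an element when it belongs to the optimum of the input seen so far, and analyzed this rule backward in time. We use both ideas. Ezra et al. (2022) proved that $5/12$ is optimal for vertex arrivals in general graphs. Marinkovic et al. (2024) obtained the ratio $1/4$ for edge arrivals in polynomial time.

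Closest in technique are random-order contention resolution schemes for matchings, where the probability of each edge is known in advance (Brubach et al., 2021; Fu et al., 2021; MacRury et al., 2023; Ma et al., 2024). From that literature we take the padding of vertices with artificial edges, the count of blockers that are themselves blocked, and the function $1/(1+s)$ that describes greedy matching on trees. In our setting the proposals are dependent, and the matching that generates them changes with every arrival.

Widely separated weights are a standard tool for impossibility results on expected value (Correa et al., 2019; Ezra et al., 2022). Our finite program has the linear program of Buchbinder et al. (2014) as its one-vertex analogue.

Finally, Feng, Li and Yang (2026) study random edge arrivals without weights, and Singla (2026) gives a constant ratio for the matroid secretary problem. Bipartite matchings are an intersection of two partition matroids, so our upper bound also applies to intersections of two matroids that are revealed online.

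## 2 Model

Let $G$ be a simple graph with edge weights $w_e\ge0$. The algorithm is told the number of edges, but not the graph. Edges arrive in uniformly random order, each revealing its endpoints and its weight. The algorithm accepts or rejects each edge on arrival, and the accepted edges must form a matching.

Write ALG for the accepted weight and OPT for the maximum weight of a matching. An algorithm is **$c$-competitive** on a class of graphs if $\mathbb E[\mathrm{ALG}]\ge c\cdot\mathrm{OPT}$ on every graph in the class.

We give the edges independent uniform arrival times in $[0,1]$. This model is equivalent, since the algorithm can draw and sort the times itself. Let $S_t$ be the set of edges that have arrived by time $t$. Let $M(S)$ be a maximum-weight matching of an edge set $S$. Ties are broken separately in each connected component, by a fixed rule that ignores the arrival order.

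To see the tension, take a path $a,u,v,b$ whose middle edge is very heavy. If $ua$ comes before $uv$, it is the best edge seen at both of its ends. It might be the only valuable edge nearby, so the algorithm must sometimes take it. The same holds for $vb$. The heavy edge has to survive both risks.

Throughout, let
$$J(s)=\int_0^s\frac{e^z}{(1+z)^2}\,dz .$$
The function $e^s/(1+s)^2-J(s)$ equals $1$ at $s=0$ and has derivative $-2e^s/(1+s)^3$. It thus has a unique zero $\lambda^*$, which maximizes $e^{-\lambda}J(\lambda)$. Hence
$$J(\lambda^*)=\frac{e^{\lambda^*}}{(1+\lambda^*)^2},\qquad \rho^*=\frac1{(1+\lambda^*)^2}. \tag{1}$$
Numerically, $\lambda^*\approx0.8766$.

## 3 Algorithms

### 3.1 Tentative matches

The algorithm has a horizon $\lambda>0$ and a number of copies $k\in\{1,2,\infty\}$. It only observes until time $e^{-\lambda}$. After that we use the **clock** $s=\lambda+\ln t\in(0,\lambda]$.

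> **Algorithm 1: Tentative Matching $(\lambda,k)$**
>
> Every vertex has $k$ copies and an independent Poisson alarm of rate $1$ in clock units. Each tentative match of a vertex uses up one of its copies, if any remain. A vertex is *open* if it has an unused copy and none of its tentative matches has been confirmed. Otherwise it is *closed*.
>
> At time $t>e^{-\lambda}$, with clock $s$:
>
> 1. *An edge $e$ arrives.* If $e\in M(S_t)$, then $e$ is a tentative match.
> 2. *The alarm of $v$ rings and $M(S_t)$ does not cover $v$.* Tentatively match $v$ to a new virtual vertex. This vertex has no edges, and its past on $(0,s)$ is generated by the same rule from its own alarm.
> 3. *A tentative match is made.* Confirm it if both ends were open just before. Accept it if it is confirmed and is an edge of $G$.

A confirmed match closes both ends, so the output is a matching. A vertex of $G$ that appears for the first time has never been covered, so its past can be generated at that moment. A vertex has at most $e^\lambda-1$ virtual descendants in expectation. The expected running time is therefore polynomial.

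**Lemma 3.1.** *Suppose the following holds for every edge $uv$. Given that $uv$ arrives at clock $\sigma>0$, and given the set of earlier edges, both $u$ and $v$ are open at that moment with probability at least $\alpha(\sigma)$. Then the algorithm is $c$-competitive for*
$$c=e^{-\lambda}\int_0^\lambda e^s\alpha(s)\,ds .$$

*Proof.* Whether an arriving edge is a tentative match depends only on the set of earlier edges. Moreover,
$$\sum_e w_e\,\mathbb P\big[e\in M(S_t\cup\{e\})\big]=\frac{\mathbb E[w(M(S_t))]}{t}\ge \mathrm{OPT},$$
because $S_t$ contains each edge of an optimal matching with probability $t$. Multiply by $\alpha(\lambda+\ln t)$ and integrate over $t\in[e^{-\lambda},1]$. ∎

We find $\alpha$ by running the clock backward from $\sigma$ to $0$. Given the set of earlier edges, their times are independent and uniform. So, going backward, each of them disappears at rate $1$.

Call two vertices a **pair** if they are matched to each other in $M(S)$, where $S$ is the current edge set. The backward process has three properties.

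- Each pair makes a tentative match at rate $1$.
- Each vertex that is in no pair makes a tentative match with a new virtual vertex at rate $1$.
- The vertices $u,v$ are never a pair. Neither are two vertices whose tentative match has already been seen.

The last property holds because $G$ is simple. Thus every vertex makes tentative matches at rate exactly $1$. The pairs may change in any way as the process runs.

A **tracker** is a record with finitely many states that is updated at the tentative matches seen in the backward process. Each state $X$ is given a smooth **value** $U_X(s)$. The **drift** in state $X$ is the sum of $U_{X'}(s)-U_X(s)$ over the tentative matches that are currently possible, where $X'$ is the resulting state.

**Lemma 3.2.** *If the drift is always at least $U_X'(s)$, then the expected value at clock $0$ is at least the initial value at clock $\sigma$.*

*Proof.* Every possible match has rate $1$, and $s$ decreases at rate $1$. By Dynkin's formula the value is a submartingale. ∎

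### 3.2 Forests

Without cycles, the two ends of an arriving edge are independent, and there is no reason to limit the number of copies.

**Theorem 3.3.** *With $k=\infty$ and $\lambda=\lambda^*$, Algorithm 1 is $\rho^*$-competitive on forests.*

*Proof.* Let $Q(S,v,s)$ be the probability that $v$ is open at clock $s$, given that the set of arrived edges is $S$. We allow $v$ to be isolated, which covers virtual vertices. Since $M$ is computed by components, vertices in different components of $S$ have independent statuses. In a forest, the two ends of a tentative match lie in different components just before the match.

Let $q(s)=1/(1+s)$, and let $\Delta(s)$ be the maximum of $|Q(S,v,s)-q(s)|$ over the finitely many choices of $S$ and $v$.

With $k=\infty$, a closed vertex has exactly one confirmed match and an open vertex has none. Tentative matches of $v$ occur at rate $1$. Given the edge set at a match at clock $z$, the match is confirmed with probability equal to a product of two values of $Q(\cdot,\cdot,z)$. That product is within $2\Delta(z)$ of $q(z)^2$.

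Since $1-q(s)=\int_0^s q^2$, we get $\Delta(s)\le2\int_0^s\Delta$. Grönwall's inequality gives $\Delta=0$. Now apply Lemma 3.1 with $\alpha=q^2$. ∎

### 3.3 Arbitrary graphs

Consider first the naive choice $k=1$. Both $u$ and $v$ are open exactly when neither has had a tentative match, which has probability $e^{-2\sigma}$. Lemma 3.1 with $\lambda=\ln2$ gives the known ratio $1/4$.

With a second copy, $u$ survives a tentative match with a closed vertex $a$. But once this match is seen in the backward process, $a$ may become paired with $v$. Then $a$ cannot be closed unless $v$ is also touched. The next proof handles this case by letting $a$ block both matches.

**Theorem 3.4.** *With $k=2$ and $\lambda=\ln 2$, Algorithm 1 is $\frac{11-10\ln2}{16}$-competitive on arbitrary graphs. This ratio exceeds $0.2542$.*

*Proof.* Let $b(s)=\int_0^s ze^{-z}dz=1-(1+s)e^{-s}$. We use the following tracker, described for the case where the first match seen is at $u$. The other case is symmetric.

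| State | Matches seen | Value |
|---|---|---|
| $A$ | none at $u$ or $v$ | $e^{-2s}\big(1+2\int_0^s b\big)$ |
| $B$ | $ua$ | $e^{-2s}b(s)$ |
| $C$ | $ua$, then $va$ | $se^{-3s}$ |
| $D$ | as in $B$ or $C$, then $az$ with $z\notin\{u,v\}$ | $e^{-3s}$ |

Any other match at $u$ or $v$ leads to failure, as does a match at $z$ in state $D$. Failure has value $0$. All remaining matches are ignored.

At clock $0$ the value is $1$ in states $A$ and $D$, and $0$ otherwise. In state $A$, both $u$ and $v$ are open at clock $\sigma$. In state $D$, the vertex $z$ was open when $az$ was made. So either $az$ was confirmed or $a$ was already closed, and in both cases $a$ is closed from then on. Each of $u$ and $v$ then has at most one tentative match, which is not confirmed. So both are open at clock $\sigma$.

It remains to check the drift.

- In $A$ it is $2U_B-2U_A=U_A'$.
- In $D$ it is at least $-3U_D=U_D'$.
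- In $C$ no two of $u,v,a$ can be a pair, so it is $U_D-3U_C=U_C'$.
- In $B$, if $v$ and $a$ are a pair, it is $U_C-2U_B=U_B'$. Otherwise it is $U_D-3U_B$. The latter exceeds the former by $2e^{-3s}-e^{-2s}$, which is nonnegative for $s\le\ln2$.

By Lemma 3.2 we may take
$$\alpha(s)=U_A(s)=e^{-2s}\big(2s-3+(4+2s)e^{-s}\big).$$
An antiderivative of $e^s\alpha(s)$ is $(1-2s)e^{-s}-(s+\frac52)e^{-2s}$. Lemma 3.1 gives the ratio $\frac12\big(\frac{11}8-\frac54\ln2\big)$. ∎

### 3.4 Bipartite graphs

In a bipartite graph we can follow the paths from $u$ and from $v$ separately, and their meetings only help.

**Theorem 3.5.** *With $k=2$ and $\lambda=\ln(7/3)$, Algorithm 1 is $0.2806$-competitive on bipartite graphs.*

*Proof.* Place each virtual vertex on the side opposite to the vertex that created it. Write $p=e^{-s}$. We run one tracker with root $u$ and one with root $v$. A tracker in state $i$ has value $p\,h_i$.

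| State | Matches seen | Watched vertices | $h_i$ |
|---|---|---|---|
| 0 | none at the root | root | $1+\int_0^s h_1$ |
| 1 | the root with $a$ | root, $a$ | $1-sp-p^2$ |
| 2 | then $a$ with $z$ | root, $a$, $z$ | $1-p+p^2$ |
| 3 | then another match at $z$ | root, $a$ | $1-p$ |
| 4 | another match at $a$, from state 2 or 3 | root | $1$ |

In states 1–4, a match at the root leads to failure, with value $0$.

At clock $0$ the value is $1$ in states 0, 2 and 4, and $0$ otherwise. In these three states the root is open at clock $\sigma$. Indeed, in state 2 the vertex $z$ was open when $az$ was made, so $a$ is closed afterwards. In state 4, the vertex $a$ had used both copies before it met the root.

*One tracker.* Two vertices watched by the same tracker are never a pair. Either they lie on the same side, or their match has already been seen. Direct differentiation gives
$$h_0'=h_1,\qquad h_1'=h_2-h_1,\qquad h_2'=h_3+h_4-2h_2,\qquad h_3'=h_4-h_3 .$$
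So the drift of each tracker equals the derivative of its value.

We also have $0\le h_1\le h_2\le h_4\le h_0$ and $h_3\le h_2$. Here we use $h_1=p(2\sinh s-s)$ and $h_2-h_1=p(2p+s-1)$. Thus a match at $a$ never lowers the value, and a match at the root or at $z$ never raises it.

*Two trackers.* Give the joint state the product of the two values. Denote the vertices of the tracker rooted at $v$ by $v,a',z'$. We maintain that the two watched sets are disjoint, with one exception treated below.

The drift of the product equals its derivative, apart from pairs with one vertex in each watched set. If the match of such a pair changes the two values by $\delta$ and $\delta'$, it contributes the extra term $\delta\delta'$. By bipartiteness, the pair is either $aa'$, or it joins $\{u,z\}$ to $\{v,z'\}$. In both cases $\delta\delta'\ge0$.

Disjointness is preserved. If a root starts to watch $z$ or $z'$, the other tracker drops that vertex on moving to state 3. If $aa'$ is matched while some tracker is in state 2 or 3, that tracker moves to state 4 and watches only its root.

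*The exception.* Suppose $aa'$ is matched while both trackers are in state 1. From then on no two of $u,v,a,a'$ can be a pair, so their tentative matches form four independent Poisson processes.

Both roots end up open if they have no further match and, in addition, either both of $a,a'$ have a further match or neither does. In the first case $a$ and $a'$ run out of copies. In the second case $aa'$ is confirmed. This event has probability
$$p^2\big((1-p)^2+p^2\big)=p^2(2h_2-1).$$
We stop the trackers here and take this probability as the final value.

For the drift condition, the jump $p^2(2h_2-1-h_1^2)$ must be at least the sum $2p^2h_1(h_2-h_1)$ of the two separate jumps. The difference is
$$p^2(1-h_1)(2h_2-1-h_1)=p^3(1-h_1)(3p+s-2).$$
It is nonnegative because $3e^{-s}+s\ge1+\ln3>2$.

Lemma 3.2, applied up to the stopping time, gives $\alpha=p^2h_0^2$. By Lemma 3.1 the ratio is $\frac37\int_0^{\ln(7/3)}e^{-s}h_0^2\,ds$. Appendix B shows that this exceeds $0.2806$. ∎

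## 4 Upper bound

**Theorem 4.1.** *For every $\varepsilon>0$, no algorithm is $(\rho^*+\varepsilon)$-competitive on forests.*

We describe a random forest and then proceed in three steps. The first shows that every algorithm yields a nearly feasible solution of a finite program without weights. The second averages the program, so that each end of an edge is described by one number. The third bounds the result with a potential function.

### The hard forests

Fix integers $T,m,K,W,N$. A **label** is a vector $x\in[K]^{m+1}$, a **type** is an index $i\in[m]$, and a **kind** is a pair $(x,i)$. Let $\operatorname{rk}(x)\in[K^{m+1}]$ be the lexicographic rank of $x$. An edge with label $x$ has weight $W^{\operatorname{rk}(x)}$. Every edge joins a **buyer** to a **seller**.

A random **tree of kind $(x,i)$** has a top edge of that kind and up to two further parts, drawn independently.

1. If $x_{m+1}>1$, draw a uniform type $i'$ and a tree of kind $((x_1,\dots,x_m,x_{m+1}-1),\,i')$. Identify the buyers of the two top edges.
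2. If $x_i>1$, draw a uniform $y\in[K]^{m+1-i}$ and a tree of kind $((x_1,\dots,x_{i-1},x_i-1,y),\,i)$. Identify the sellers of the two top edges.

Labels decrease at each step, so a tree has at most $C=2^{K^{m+1}}$ edges.

Every edge $e$ is the top edge of one tree in this recursion, which we call its **subtree**. The subtree meets the rest of its tree in at most one vertex, an endpoint of $e$. All edges outside the subtree at that vertex are heavier than $e$.

Unrolling the recursion, the buyer of the top edge carries a chain of $x_{m+1}-1$ lighter edges. The $d$-th of them has label $(x_1,\dots,x_m,x_{m+1}-d)$ and a uniform type. The seller carries a chain of $x_i-1$ lighter edges. The $d$-th of them has type $i$ and label $(x_1,\dots,x_{i-1},x_i-d,y)$, with $y$ uniform.

The input consists of $N\cdot W^{K^{m+1}-\operatorname{rk}(x)}$ independent trees of each kind $(x,i)$. We call their top edges **main edges**. Every kind contributes the same total weight of main edges. Let $Z$ be the weight of all main edges. Then $\mathrm{OPT}\ge Z$, and all other edges together weigh at most $CZ/W$.

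Vertices receive independent uniform names from $[0,1]$. We even tell the algorithm the set of names in advance, so it could rename the vertices $1,2,\dots$ if it wished.

### Reducing to a finite program

Cut time into $T$ **batches**, where batch $j$ is the interval $((j-1)/T,\,j/T]$. Put
$$\pi_{j,d}=\frac1T\Big(1-\frac jT\Big)^{d-1}.$$
This is the probability that the $d$-th edge of a chain falls in batch $j$ while the $d-1$ edges before it fall in later batches.

For an array $a_j(x,i)\in[0,1]$, define
$$L_j(x)=1-\sum_{j'<j}\ \sum_{d=1}^{x_{m+1}-1}\pi_{j',d}\ \mathbb E_{i'}\,a_{j'}\big((x_1,\dots,x_m,x_{m+1}-d),i'\big),$$
$$R_j(x,i)=1-\sum_{j'<j}\ \sum_{d=1}^{x_i-1}\pi_{j',d}\ \mathbb E_{y}\,a_{j'}\big((x_1,\dots,x_{i-1},x_i-d,y),i\big).$$
Let $\mathrm{val}(T,m,K)$ be the optimum of the following program, in which $x$ and $i$ are uniform and independent:
$$\max\ \frac1T\sum_{j=1}^T\mathbb E_{x,i}\,a_j(x,i)\quad\text{s.t.}\quad a_j\le L_jR_j,\quad L_j\ge0,\quad R_j\ge0\quad\text{for all } j\in[T],\ x,\ i. \tag{P}$$

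**Proposition 4.2.** *Fix $T,m,K,W$ and let $N\to\infty$. Then, uniformly over all algorithms,*
$$\mathbb E[\mathrm{ALG}]\le\big(\mathrm{val}(T,m,K)+C/W+o(1)\big)Z .$$

*Proof.* We may assume that the algorithm is deterministic. Below, $o(1)$ denotes a term that tends to $0$ in probability, uniformly over algorithms.

Call an edge a **record** if every heavier edge adjacent to it lies in a strictly later batch. Main edges are records. Let $a_j(\gamma)$ be the fraction that the algorithm accepts among the records of kind $\gamma$ in batch $j$, or $0$ if there are none. We show that this random array is nearly feasible for (P).

*Records of one kind cannot be told apart.* Fix $j$ and $\gamma$. Generate the forest and its arrival times from the top down. At an edge of kind $\gamma$, reveal only its batch and do not enter its subtree. Edges of kind $\gamma$ are never nested, so this determines which of them are records in batch $j$. Call the positions of these records **sockets**. Now reveal everything except the subtrees in the sockets.

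These subtrees are vertex-disjoint. Together with their arrival times and the names of all their vertices, they are independent and identically distributed. Condition on them as an unordered collection. Their assignment to the sockets is then a uniformly random bijection.

The input up to the end of batch $j$ does not depend on this bijection, because every edge that links one of these subtrees to the rest of the forest comes in a later batch. The set of names and the number of edges do not depend on it either. So the set of subtrees whose top edge is accepted is fixed.

Consequently, for any set $X$ of sockets determined by the revealed data, the number of accepted edges in $X$ is hypergeometric. Its mean is $a_j(\gamma)|X|$ and its variance is $O(N)$. By Chebyshev's inequality,
$$\#\{\text{accepted edges in }X\}=a_j(\gamma)\,|X|+o(1)\cdot N. \tag{2}$$

*Each end is often taken.* Consider the main edges of kind $(x,i)$ in batch $j$. With high probability there are $\Theta(N)$ of them. Let $F^b$ and $F^s$ be the fractions of their buyers and of their sellers that are unmatched when batch $j$ starts.

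For $j'<j$, a position $d$ and a kind $\gamma$, apply (2) to the records of kind $\gamma$ in batch $j'$ that are $d$-th in the chains of these buyers. By the law of large numbers, the number of such records per buyer is $\pi_{j',d}$ times the probability that position $d$ has kind $\gamma$, up to $o(1)$. A vertex has at most one accepted edge, so we may add these counts. The same argument applies to the sellers. This gives
$$0\le F^b\le L_j(x)+o(1),\qquad 0\le F^s\le R_j(x,i)+o(1).$$

*The two ends are independent.* Deleting one of these main edges splits its tree into a buyer half and a seller half, and all these halves are independent. Condition on everything except which seller half is attached to which of these main edges. The attachment is then a uniformly random bijection, and the input before batch $j$ does not depend on it. So the fraction of these main edges that have both ends unmatched when the batch starts is $F^bF^s+o(1)$.

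Only such edges can be accepted. By (2), the accepted fraction of these main edges is $a_j(x,i)+o(1)$. Hence $a_j\le L_jR_j+o(1)$.

The array thus satisfies the finitely many constraints of (P) up to $o(1)$. By compactness its objective is at most $\mathrm{val}(T,m,K)+o(1)$. The accepted weight of main edges, divided by $Z$, equals this objective up to $o(1)$. The other edges add at most $C/W$. Since $\mathrm{ALG}/Z$ is bounded, the bound passes to expectations. ∎

### Reducing each end to one number

Fix a feasible solution of (P), and treat $x$ and $i$ as uniform random variables. The quantity $R_j$ depends only on $i$ and $x_1,\dots,x_i$. Define
$$\ell_j=\mathbb E[L_j\mid x_1,\dots,x_m],\qquad r_j=\mathbb E[R_j\mid i,x_1,\dots,x_{i-1}] .$$
We have $\ell_1=r_1=1$, and both numbers lie in $[0,1]$ for $j\le T$.

**Lemma 4.3.** *The differences $\ell_j-\ell_{j+1}$ and $r_j-r_{j+1}$ lie in $[0,1/j]$. Up to an error of $T/K$, they equal*
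$$\tfrac1j\,\mathbb E[a_j\mid x_1,\dots,x_m]\qquad\text{and}\qquad\tfrac1j\,\mathbb E[a_j\mid i,x_1,\dots,x_{i-1}],$$
*respectively.*

*Proof.* Let $\bar a(c)=\mathbb E[a_j\mid x_1,\dots,x_m,\ x_{m+1}=c]$. Exchanging the order of summation,
$$\ell_j-\ell_{j+1}=\frac1K\sum_{c=1}^K\bar a(c)\sum_{d=1}^{K-c}\pi_{j,d}=\frac1{jK}\sum_{c=1}^K\bar a(c)\Big(1-\big(1-\tfrac jT\big)^{K-c}\Big).$$
The geometric terms sum to at most $T/j$, which gives the first claim. For $r_j$, use the same computation with $\bar a(c)=\mathbb E[a_j\mid i,x_1,\dots,x_{i-1},\ x_i=c]$. ∎

The next lemma is the reason for having many types. It says that the buyer's state cannot be correlated with the fluctuations of the seller's state for more than a few types.

**Lemma 4.4.** *Let $\psi:[0,1]^2\to\mathbb R$ be bounded and Lipschitz. Then*
$$\mathbb E\big[(R_j-r_j)\,\psi(\ell_j,r_j)\big]=O(m^{-1/3}),$$
*where the constant depends only on the bound and the Lipschitz constant of $\psi$.*

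*Proof.* Write $R^i$ and $r^i$ for the values of $R_j$ and $r_j$ at type $i$. For a number $l\in[0,1]$, let
$$Y(l)=\frac1m\sum_{i=1}^m(R^i-r^i)\,\psi(l,r^i).$$
Since $\ell_j$ does not depend on $i$, the expectation in the lemma is $\mathbb E_x[Y(\ell_j)]$.

The $i$-th term of $Y(l)$ is a bounded function of $x_1,\dots,x_i$ with mean zero given $x_1,\dots,x_{i-1}$. The terms are therefore orthogonal, and $\mathbb E[Y(l)^2]=O(1/m)$. Also, $Y$ is Lipschitz in $l$. Using a grid of $\lceil m^{1/3}\rceil$ points,
$$\mathbb E\sup_l|Y(l)|=O\Big(\sqrt{m^{1/3}/m}+m^{-1/3}\Big)=O(m^{-1/3}).\qquad ∎$$

### Final step: a potential function

The numbers $\ell_j$ and $r_j$ may still be correlated. We therefore need a potential for a single vertex that works for every pair of states. Subscripts of $f$ denote partial derivatives.

**Lemma 4.5.** *There is a function $f(t,r)$ on $[0,1]\times\mathbb R$, quadratic in $r$, with the following properties. Let*
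$$\varphi(t,r,r')=1-\frac{f_r(t,r)+f_r(t,r')}{t}.$$

1. *$f(0,1)=\rho^*/2$, and $f(1,r)\ge0$ for all $r$.*
2. *$f$ and $\varphi$ are Lipschitz on $[0,1]^2$ and $[0,1]^3$, and $|f_{rr}|=O(t)$.*
3. *For all but two values of $t\in(0,1)$, and for all $r,r'\in[0,1]$,*
$$f_t(t,r)+f_t(t,r')+rr'\,\varphi(t,r,r')^+\le0 .$$

The proof is in Appendix A.

**Proposition 4.6.** $\displaystyle \mathrm{val}(T,m,K)\le\rho^*+O\Big(\frac{\log T}T+\frac{T^2}K+m^{-1/3}\Big).$

*Proof.* Let $t_j=j/T$ and $\varphi_j=\varphi(t_j,\ell_j,r_j)$. Define
$$\Phi_j=\mathbb E\big[f(t_j,\ell_{j+1})+f(t_j,r_{j+1})\big],\qquad \Psi_j=\mathbb E\big[f(t_j,\ell_j)+f(t_j,r_j)\big].$$
By property 1, $\Phi_0=\rho^*$ and $\Phi_T\ge0$.

Expand $f$ to second order in $r$ and apply Lemma 4.3. The second-order terms are $O(t_j/j^2)$. The derivative $f_r(t_j,\ell_j)$ is a function of $x_1,\dots,x_m$, and $f_r(t_j,r_j)$ is a function of $i,x_1,\dots,x_{i-1}$. So the conditional expectations can be removed. Since $1/j=1/(Tt_j)$, we get
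$$\frac1T\mathbb E[a_j]+\Phi_j-\Psi_j=\frac1T\mathbb E[a_j\varphi_j]+O\Big(\frac TK+\frac1{jT}\Big). \tag{3}$$

Neither $R_j$ nor $\varphi_j$ depends on $x_{m+1}$. Using $0\le a_j\le L_jR_j$, and then Lemma 4.4 with $\psi(l,r)=l\,\varphi(t_j,l,r)^+$,
$$\mathbb E[a_j\varphi_j]\le\mathbb E[L_jR_j\varphi_j^+]=\mathbb E[\ell_jR_j\varphi_j^+]\le\mathbb E[\ell_jr_j\varphi_j^+]+O(m^{-1/3}). \tag{4}$$

Integrating property 3 over $[t_{j-1},t_j]$, with $r=\ell_j$ and $r'=r_j$, gives
$$\Psi_j-\Phi_{j-1}\le-\frac1T\mathbb E[\ell_jr_j\varphi_j^+]+O(T^{-2}). \tag{5}$$

Together, (3), (4) and (5) yield
$$\frac1T\mathbb E[a_j]\le\Phi_{j-1}-\Phi_j+O\Big(\frac TK+\frac1{jT}+\frac{m^{-1/3}}T\Big).$$
Summing over $j$ proves the claim. ∎

*Proof of Theorem 4.1.* Choose $T$ and $m$ large, then $K$, then $W$, and finally $N$. By Propositions 4.2 and 4.6, every algorithm has $\mathbb E[\mathrm{ALG}]<(\rho^*+\varepsilon)Z$ on the random forest. Every realization has $\mathrm{OPT}\ge Z$, so the algorithm fails on some realization. ∎

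Theorems 3.3 and 4.1 together show that the optimal ratio on forests is $\rho^*$.

## 5 Extension: postponing decisions to the end of a batch

A platform may collect offers for a short while before acting on them. Suppose that the algorithm decides on all edges of a batch at the end of that batch. With many short batches, this brings almost no gain in the worst case.

**Proposition 5.1.** *With $T\ge2$ batches, no such algorithm has a competitive ratio above $\rho^*+O(\log T/T)$, even on forests.*

*Proof.* The proof of Proposition 4.2 uses only that decisions on edges of batch $j$ depend on the input up to the end of batch $j$. Apply it, and then Proposition 4.6, with $T$ fixed and the other parameters large. ∎

## 6 Conclusion

Secretary matching with edge arrivals is strictly harder than the classical secretary problem, and it admits a ratio strictly above $1/4$. On forests the optimal ratio is $\rho^*\approx0.2840$. On bipartite graphs, two copies per vertex come within $0.004$ of this value.

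We do not know whether $\rho^*$ is attainable on bipartite or arbitrary graphs. Our analysis of arbitrary graphs loses most on triangles, and it uses the weights only to choose the tentative matching. A rule that drops light edges near heavy ones may do better. Our upper bound relies on the graph being unknown, and our improvements over $1/4$ rely on the graph being simple. It would be interesting to remove either assumption.

## References

- Ashlagi, I., Burq, M., Dutta, C., Jaillet, P., Saberi, A., and Sholley, C. (2018). Maximum weight online matching with deadlines. arXiv:1808.03526.
- Brubach, B., Grammel, N., Ma, W., and Srinivasan, A. (2021). Improved guarantees for offline stochastic matching via new ordered contention resolution schemes. *NeurIPS*.
- Buchbinder, N., Jain, K., and Singh, M. (2014). Secretary problems via linear programming. *Mathematics of Operations Research*.
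- Correa, J., Dütting, P., Fischer, F., and Schewior, K. (2019). Prophet inequalities for i.i.d. random variables from an unknown distribution. *EC*.
- Dynkin, E. B. (1963). The optimum choice of the instant for stopping a Markov process. *Soviet Mathematics Doklady*.
- Ezra, T., Feldman, M., Gravin, N., and Tang, Z. G. (2022). General graphs are easier than bipartite graphs: tight bounds for secretary matching. *EC*.
- Feng, Y., Li, H., and Wu, X. (2026). Online matching with KIID edge arrivals. arXiv:2606.16537.
- Feng, Y., Li, H., and Yang, Z. (2026). Improved bounds for online matching with random edge arrivals. arXiv:2611.13571.
- Fu, H., Tang, Z. G., Wu, H., Wu, J., and Zhang, Q. (2021). Random order vertex arrival contention resolution schemes for matching, with applications. *ICALP*.
- Kesselheim, T., Radke, K., Tönnis, A., and Vöcking, B. (2013). An optimal online algorithm for weighted bipartite matching and extensions to combinatorial auctions. *ESA*.
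- Korula, N. and Pál, M. (2009). Algorithms for secretary problems on graphs and hypergraphs. *ICALP*.
- Ma, W., MacRury, C., and Nuti, P. (2024). Online matching and contention resolution for edge arrivals with vanishing probabilities. *EC*.
- MacRury, C., Ma, W., and Grammel, N. (2023). On (random-order) online contention resolution schemes for the matching polytope of (bipartite) graphs. *SODA*.
- Marinkovic, J., Soto, J. A., and Verdugo, V. (2024). Online combinatorial assignment in independence systems. *IPCO*.
- Singla, S. (2026). The matroid secretary conjecture is true. arXiv:2609.14555.

## Appendix A: Proof of Lemma 4.5

Let $t_0=e^{-\lambda^*}$. Write $\dot f=t f_t$, and set
$$H(r,r')=rr'\big(t-f_r(t,r)-f_r(t,r')\big)+\dot f(t,r)+\dot f(t,r').$$
Property 3 follows once we show that $\dot f\le0$ and $H\le0$ for all $r,r'\in[0,1]$.

**Early times.** For $t\le t_0$, let
$$f(t,r)=\frac{\rho^*}2-\frac t4(1-r^2).$$
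Then $\dot f=-t(1-r^2)/4\le0$ and $f_r=tr/2$. Moreover,
$$\frac Ht=\frac{rr'(1-r)}2-\frac{1-r^2}4+\frac{rr'(1-r')}2-\frac{1-r'^2}4\le0,$$
because $2rr'\le1+r$ and $2rr'\le1+r'$.

**Late times.** For $t\ge t_0$, put $s=\ln(t/t_0)\in[0,\lambda^*]$. Primes on functions of $s$ denote derivatives in $s$. Define
$$q=\frac1{1+s},\qquad \Gamma=t_0J(s),\qquad g=\frac{\Gamma}{q^2},\qquad \mu=\frac{t-g}2 .$$
Then $q'=-q^2$, $\Gamma'=tq^2$ and $\mu'=-gq$. At $s=0$ we have $\mu=t_0/2$. At $s=\lambda^*$, equation (1) gives $\Gamma=\rho^*$ and $\mu=0$.

Let $\kappa=t_0/2$ for $s\le0.4$. For $s\ge0.4$, define $\kappa$ by
$$\kappa q^2=\frac{t_0}{2\cdot1.4^2}-\int_{0.4}^s\Gamma .$$
Finally, set
$$f(t,r)=\frac{\rho^*-\Gamma}2+\mu\,(r-q)+\frac\kappa2(r-q)^2 .$$
The two definitions of $f$ agree at $t_0$. Property 2 is then immediate. Property 1 holds provided $\kappa\ge0$.

Let $\omega=2\kappa q-g-\kappa'$. We claim that, for $s\neq0.4$,
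$$\kappa\ge0,\qquad\omega\ge0,\qquad 2g+\omega\ge2\kappa,\qquad g\ge2\kappa q(1-q). \tag{6}$$

The integrand of $J$ is convex. So the midpoint and trapezoid rules give
$$0.339<\frac{0.4\,e^{0.2}}{1.44}\le J(0.4)\le0.2\Big(1+\frac{e^{0.4}}{1.96}\Big)<0.353 .$$
In particular $J(0.4)<e^{0.4}/1.96$, so $\lambda^*>0.4$.

*The range $s<0.4$.* Here $\omega=t_0q-g$. This is nonnegative because $J(s)<0.353<1.4^{-3}\le q^3$. Also $g\ge\Gamma\ge t_0\int_0^sq^2=t_0(1-q)$. This gives the last two inequalities of (6).

*The range $s>0.4$.* Here $(\kappa q^2)'=-gq^2$, so $\omega=0$. We have $\kappa q^2<0.256\,t_0<\Gamma=gq^2$. Hence $g\ge\kappa$, which gives the last two inequalities of (6).

It remains to show $\kappa\ge0$ in this range. An antiderivative of $J$ is $sJ(s)-e^s/(1+s)$. By (1), its value at $\lambda^*$ is $-e^{\lambda^*}/(1+\lambda^*)^2$. This is at most $-e/4$, since $e^s/(1+s)^2$ is minimized at $s=1$. Therefore
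$$\int_{0.4}^{\lambda^*}J\le\frac{e^{0.4}}{1.4}-0.4\cdot0.339-\frac e4<0.251<\frac1{2\cdot1.4^2}.$$
This proves (6).

Differentiating $f$ in $s$ gives
$$\dot f(t,r)=-\frac g2r^2+\kappa q\,r(r-q)-\frac\omega2(r-q)^2 .$$
For $r\le1$ we have $r-q\le r(1-q)$. So (6) implies $\dot f\le0$ on $[0,1]$.

Next, write $r=\bar r+d$ and $r'=\bar r-d$, where $\bar r\in[0,1]$. Then $t-f_r(t,r)-f_r(t,r')=g-2\kappa(\bar r-q)$. Expanding,
$$H=-(2\kappa\bar r+\omega)(\bar r-q)^2-(2g+\omega-2\kappa\bar r)\,d^2 .$$
Both terms are nonpositive by (6). ∎

## Appendix B: The integral in Theorem 3.5

Integrating $h_1$ gives
$$h_0(s)=s-\tfrac12+(1+s)e^{-s}+\tfrac12e^{-2s}.$$
We have $e^{-s}h_0(s)^2=-P'(s)$, where
$$P(s)=\big(s^2+s+\tfrac54\big)e^{-s}+\big(s^2+\tfrac32s+\tfrac14\big)e^{-2s}+\big(\tfrac13s^2+\tfrac{11}9s+\tfrac{31}{54}\big)e^{-3s}+\big(\tfrac14s+\tfrac5{16}\big)e^{-4s}+\tfrac1{20}e^{-5s}.$$
Now $P(0)>2.43657$ and $P(\ln(7/3))<1.78171$. The ratio in Theorem 3.5 is therefore greater than $\frac37\cdot0.65486>0.2806$.
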